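\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=158mm,textheight=240mm,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.15em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
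\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\title[Polynomial bounds for equidistant affine subspaces]{Equidistant Affine Subspaces:\\Polynomial Growth, Single-Exponential Bounds,\\and a Counterexample in Fixed Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\N(k,n)$ denote the maximum number of affine $k$-planes in $\R^n$ any two of which are at distance one. We prove that
\[
 \N(k,n)\leqslant(n+1)^{6(k+1)^5},
\]
so that the growth in $n$ is polynomial for every fixed $k$. The previous bounds were doubly exponential in general and exponential for lines. A construction with $\Omega_k(n^{\lfloor k/2\rfloor+1})$ planes shows that the degree must grow with $k$. We also obtain single-exponential bounds for all parameters, among them $\N(k,k+c)\leqslant(c+1)(2c)^{c(2c+1)}$, which is independent of $k$. Finally, we disprove Li's conjectured formula for $\max_k\N(k,k+c)$ for every odd $c\geqslant63$.
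\end{abstract}
\maketitle

\section{Introduction}

The distance between affine subspaces $L,L'\subset\R^n$ is
\[
 d(L,L')=\inf\{\norm{z-z'}\mid z\in L,\ z'\in L'\}.
\]
A finite family is \emph{equidistant} if any two distinct members are at distance one. For $0\leqslant k<n$, let $\N(k,n)$ be the supremum of the sizes of equidistant families of $k$-planes in $\R^n$. We use the notation
\[
 c=n-k,\qquad m=(k+1)c,\qquad h=\min\{k,c-1\},\qquad
 b_c=\sup_{k\geqslant0}\N(k,k+c).
\]

Determining $\N(1,3)$ is Littlewood's problem on touching cylinders \cite{Littlewood}. Boz\'oki, Lee, and R\'onyai \cite{BLR} constructed seven lines. After the upper bounds ten \cite{DKL} and nine \cite{Hoefer}, the value $\N(1,3)=7$ was established with computer assistance in \cite{KLMRS}. In higher dimensions, the best estimates known to us for lines are
\begin{equation}\label{eq:SZ}
 2n-2\leqslant\N(1,n)\leqslant4n\,7^{2n-3},
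\end{equation}
due respectively to Dillon, Koizumi, and Luo \cite{DKL} and to Solymosi and Zahl \cite{SZ}. Li proved finiteness for all $k$ in \cite{Li1}, and improved the bound in \cite{Li2} to
\begin{equation}\label{eq:Li}
 \N(k,n)\leqslant\binom nk(c+1)(32n)^{h(4^m-1)/3}\leqslant2^{\,2^{3m}}.
\end{equation}
The lower bounds of \cite{Li2} are linear in $n$ for fixed $k$.

\subsection{Polynomial growth}
Our main result determines the type of growth for each fixed $k$.

\begin{theorem}[Polynomial upper bound]\label{thm:poly}
For all $0\leqslant k<n$,
\[
 \N(k,n)\leqslant(n+1)^{6(k+1)^5}.
\]
\end{theorem}

In particular, only polynomially many congruent infinite cylinders in $\R^n$ can touch pairwise. No exponent independent of $k$ is possible.

\begin{theorem}[Superlinear lower bound]\label{thm:lower}
For all $0\leqslant k<n$ and every integer $0\leqslant j\leqslant k/2$,
\[
 \N(k,n)\geqslant\left\lfloor\frac{c+1}{j+1}\right\rfloor^{j+1}.
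\]
Thus $\N(k,n)=\Omega_k(n^{\lfloor k/2\rfloor+1})$ for fixed $k$.
\end{theorem}

\subsection{Single-exponential bounds}
When $k$ is comparable to $n$, or $n$ is small, a simpler argument gives more than Theorem~\ref{thm:poly}.

\begin{theorem}[Uniform bounds]\label{thm:exp}
For all $0\leqslant k<n$,
\begin{align}
 \N(k,n)&\leqslant(c+1)\,2^m\deg\Gr(k+1,n+1)\leqslant(c+1)(2h+2)^m,\label{eq:exp1}\\
 \N(k,n)&\leqslant(c+1)(2c)^{c(2c+1)}.\label{eq:exp2}
\end{align}
\end{theorem}

The bound \eqref{eq:exp1} improves \eqref{eq:Li} whenever $h\geqslant1$; for $h=0$ the value is $c+1$. For lines it reads $\N(1,n)\leqslant4^{n-1}\binom{2n-2}{n-1}$, which improves the upper bound in \eqref{eq:SZ} for every $n\geqslant2$. By \eqref{eq:exp2}, $\log b_c=O(c^2\log c)$. Finiteness of $b_c$ was proved in \cite{Li2}, by a recursion on $c$ that applies \eqref{eq:Li} at each step.

\subsection{The stable values in fixed codimension}
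Li proved that $b_c\geqslant2^{c\bmod2}\,7^{\lfloor c/2\rfloor}$ and conjectured that equality always holds \cite[Conjecture~15.1]{Li2}. This is false.

\begin{theorem}[Counterexample]\label{thm:counter}
For every odd $c\geqslant63$,
\[
 b_c\geqslant2\cdot7^{(c-1)/2}+7^{(c-63)/2}.
\]
\end{theorem}

\subsection{Organization}
Section~\ref{sec:conj} contains the elementary facts about complex conjugation on which all our upper bounds rest. Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}. Sections~\ref{sec:vanishing} and~\ref{sec:elimination} prove Theorem~\ref{thm:poly}. The constructions are in Sections~\ref{sec:lower} and~\ref{sec:counter}. Section~\ref{sec:scope} compares the method with earlier work and describes the remaining gaps.

\section{Conjugate pairs and B\'ezout descent}\label{sec:conj}

We write $\ip\cdot\cdot$, or a dot for vectors, for the \emph{complex bilinear} extension of the Euclidean inner product to $\C^n$, its exterior powers, and their tensor products. Contraction is denoted by $\iota$. A \emph{volume element} of a subspace is the wedge product of a basis. For $w\in\C^n$ and a multivector $\omega$, put
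\[
 K(w,\omega)=\ip{w\wedge\omega}{w\wedge\omega}-\ip\omega\omega.
\]
If $L=a+U$ and $L'=a'+U'$ are real and $\omega$ is a real volume element of $U+U'$, then
\begin{equation}\label{eq:K}
 K(a-a',\omega)=\bigl(d(L,L')^2-1\bigr)\norm\omega^2.
\end{equation}
The next lemma says that a complex plane is never at distance one from its conjugate.

\begin{lemma}\label{lem:conjugate}
Let $\omega$ be a volume element of a conjugation-invariant subspace of $\C^n$, and let $a\in\C^n$. Then $\ip\omega\omega\ne0$ and $K(a-\bar a,\omega)\ne0$.
\end{lemma}
\begin{proof}
Write $\omega=\gamma\Omega$ with $\gamma\in\C\setminus\{0\}$ and $\Omega$ real of norm one. Then $\ip\omega\omega=\gamma^2$ and
$K(a-\bar a,\omega)=-\gamma^2\bigl(4\norm{\IM a\wedge\Omega}^2+1\bigr)$.
\end{proof}

Varieties are complex, affine or projective, and $\overline Y$ is the complex conjugate of $Y$. A real point of $Y$ also lies on $\overline Y$.

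\begin{lemma}\label{lem:dense}
Let $Y$ be irreducible, and let $G$ be a polynomial that does not vanish identically on $Y\times\overline Y$. Then the points $y\in Y$ with $G(y,\bar y)\ne0$ form a dense open set in the Euclidean topology.
\end{lemma}
\begin{proof}
Smooth points are dense. In a holomorphic chart $z\mapsto y(z)$ at a smooth point, $G(y(z),\overline{y(z)})$ is a power series in $z$ and $\bar z$. If it vanishes near the point, all its coefficients vanish. Then $G$ vanishes on a nonempty open subset of the irreducible variety $Y\times\overline Y$, and so everywhere on it.
\end{proof}

We use B\'ezout's inequality in the following form \cite[Section~8.4]{Fulton}. If a hypersurface of degree at most $\Lambda$ does not contain the irreducible variety $Y$, then the components of the intersection have dimension $\dim Y-1$, and their degrees sum to at most $\Lambda\deg Y$. Induction on the dimension gives part (i) of the next lemma.

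\begin{lemma}[Descent]\label{lem:descent}
Let $X$ be a finite set of real points of an irreducible variety $Y_0$.
\begin{enumerate}
\item Suppose that for each irreducible $Y\subset Y_0$, either $|X\cap Y|\leqslant B$ or some hypersurface of degree at most $\Lambda$ contains $X\cap Y$ but not $Y$. Then $|X|\leqslant B\Lambda^{\dim Y_0}\deg Y_0$.
\item Such a hypersurface exists if there is a real polynomial $F$, of degree at most $\Lambda$ in each of its two arguments, that vanishes on $(X\cap Y)^2$ and satisfies $F(y,\bar y)\ne0$ for some $y\in Y$. In the projective case, $F$ is assumed bihomogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of \textup{(ii)}]
If $F(y,x)\ne0$ for some $x\in X\cap Y$, use $F(\cdot,x)$. Otherwise, by conjugation, $F(\bar y,\cdot)$ vanishes on $X\cap Y$ but not at $y$.
\end{proof}

Two simple facts will be used without comment. An equidistant family of parallel planes has at most $c+1$ members, since it meets a normal space $\R^c$ in the vertices of a regular simplex. Also, $\N(k,k+c)$ is nondecreasing in $k$ and in $c$, as one sees by adding a common direction or enlarging the ambient space.

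\section{Single-exponential bounds}\label{sec:exp}

\subsection{Pl\"ucker coordinates}
\begin{proof}[Proof of \eqref{eq:exp1}]
Represent a plane $a+U$ by the point
\[
 x=(e_0+a)\wedge u\in\Gr(k+1,\C e_0\oplus\C^n),
\]
where $u$ is a volume element of $U$. Let $X$ represent an equidistant family. For $J\subset\{1,\ldots,n\}$ with $|J|=j<k$, let $\iota_J$ be contraction with the coordinate vectors indexed by $J$. The expressions
\[
 \omega_J=u\wedge\iota_Ju',\qquad\theta_J=\iota_{e_0}(x\wedge\iota_Jx')
\]
are bilinear in $(x,x')$, since $u=\iota_{e_0}x$. So $F_J=\ip{\theta_J}{\theta_J}-\ip{\omega_J}{\omega_J}$ is quadratic in each argument.

Suppose that $\dim(U+U')\leqslant2k-j$. Then $\omega_J$ is zero or a volume element of $U+U'$. Moreover, $\iota_Jx'$ equals $\pm(e_0+a')\wedge\iota_Ju'$ plus an element of $\bigwedge^{k-j+1}U'$, and the latter is killed by wedging with $u$. Hence $\theta_J=\pm(a-a')\wedge\omega_J$, and
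\begin{equation}\label{eq:FJ}
 F_J(x,x')=K(a-a',\omega_J).
\end{equation}
If $\dim(U+U')=2k-j$, some $\omega_J$ is nonzero: choose $J$ so that the coordinate projection $U\cap U'\to\C^J$ is bijective.

Let $Y$ be an irreducible subvariety meeting $X$. Let $2k-j$ be the maximum of $\dim(U+U')$ over pairs of affine planes in $Y\times\overline Y$. If $j=k$, the members of $X\cap Y$ are parallel. If $j<k$, every $F_J$ with $|J|=j$ vanishes on $(X\cap Y)^2$, by \eqref{eq:K} and \eqref{eq:FJ}; on the diagonal $\omega_J=0$. Lemma~\ref{lem:dense} provides an affine plane $y\in Y$ whose direction satisfies $\dim(U+\overline U)=2k-j$. By Lemma~\ref{lem:conjugate}, $F_J(y,\bar y)\ne0$ for some $J$.

Lemma~\ref{lem:descent} with $B=c+1$ and $\Lambda=2$ gives the first inequality. The degree of the Grassmannian is the number of standard Young tableaux of a $(k+1)\times c$ rectangle \cite[Section~14.7]{Fulton}. A tableau is determined by the row of each entry, and also by the column of each entry. So the degree is at most $(h+1)^m$.
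\end{proof}

\subsection{Slicing in fixed codimension}
\begin{proof}[Proof of \eqref{eq:exp2}]
We may assume $n\geqslant2c-1$. Let $L_i$ be the planes and $V_i$ their normal spaces. Positive distance forces $V_i\cap V_j\ne0$, so $\dim(V_i+V_j)\leqslant2c-1$. Choose a generic subspace $Z\cong\R^{2c-1}$, so that the orthogonal projection of $Z$ onto each $V_i+V_j$ is surjective. For $z\in Z$ write
\[
 q_i(z)=\dist(z,L_i)^2=(1,z)\,Q_i\,(1,z)\T .
\]
The $2c\times2c$ matrix $Q_i$ is positive semidefinite of rank $c$. Index its rows from $0$, and for any such symmetric matrix $Q$ let $P$ be the block obtained by deleting row and column $0$. Surjectivity gives
\[
 \rank(P_i+P_j)=\dim(V_i+V_j),\qquad\min_Z(q_i+q_j)=\tfrac12\quad(i\ne j).
\]
We apply Lemma~\ref{lem:descent} to $X=\{Q_i\}$, with $B=c+1$ and $\Lambda=2c$, in the space of complex symmetric matrices. This space has dimension $c(2c+1)$.

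Let $Y$ be irreducible and contain some $Q_i$. If a minor of order $c+1$ is not identically zero on $Y$, it defines the required hypersurface. So assume $\rank Q\leqslant c$ on $Y$. Let $\rho$ be the maximum of $\rank(P+P')$ on $Y\times\overline Y$. If $\rho=c$, the planes in $X\cap Y$ are parallel.

Suppose $\rho>c$. By Lemma~\ref{lem:dense}, there is $Q\in Y$ with $\rank\RE P=\rho$, so close to $Q_i$ that $\RE P$ has at least $c$ positive eigenvalues. Choose a nonsingular principal block of $\RE P$ of order $\rho$, with index set $S$. Put $S_0=S\cup\{0\}$ and
\[
 F(Q',Q'')=\det\bigl(Q'+Q''-\tfrac12e_0e_0\T\bigr)_{S_0,S_0}.
\]
Its degree is at most $2c$. Take $Q',Q''\in X\cap Y$. If $(P'+P'')_{S,S}$ is singular, as it is on the diagonal, then $F(Q',Q'')=0$ by semidefiniteness. Otherwise this block has the full rank of $P'+P''$. Its Schur complement in $(Q'+Q'')_{S_0,S_0}$ is then $\min(q'+q'')=\frac12$, and again $F(Q',Q'')=0$.

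If $F(Q,\overline Q)=0$, the Schur complement of $(2\RE P)_{S,S}$ in $(2\RE Q)_{S_0,S_0}$ equals $\frac12$. That block has as many positive eigenvalues as $\RE P$, so $\RE Q$ has at least $c+1$. But $Q=W\T W$ for a complex matrix $W$ with $c$ rows, and
\[
 \RE Q=(\RE W)\T\RE W-(\IM W)\T\IM W
\]
has at most $c$ positive eigenvalues. Hence $F(Q,\overline Q)\ne0$, and Lemma~\ref{lem:descent} applies.
\end{proof}

\section{Partial parametrizations and a vanishing lemma}\label{sec:vanishing}

The exponent in \eqref{eq:exp1} is the dimension of the space in which the descent takes place. To prove Theorem~\ref{thm:poly}, we shall descend in a space whose dimension depends only on $k$, using hypersurfaces whose degree is polynomial in $n$. A plane is described by a point and $k$ direction vectors. We replace these vectors, one at a time, by polynomial functions of a few scalar parameters.

Fix $k\geqslant1$, put $q=k+1$, and let $\cL$ be an equidistant family of $k$-planes in $\R^n$. For $x\in\cL$, let $y_0(x)$ be the point of $x$ nearest to the origin. Choose an orthonormal basis $y_1(x),\ldots,y_k(x)$ of its direction $U_x$. Then
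\begin{equation}\label{eq:gram}
 y_l(x)\cdot y_{l'}(x)\ \text{ is independent of $x$ unless }l=l'=0.
\end{equation}
For $A\subset\{0,\ldots,k\}$ write $y_A=\bigwedge_{l\in A}y_l$, with $y_\varnothing=1$.

\begin{definition}
A \emph{partial parametrization} of degree $\delta\geqslant1$ of a nonempty set $X\subset\cL$ consists of
\begin{enumerate}
\item a set $I\subset\{0,\ldots,k\}$ of \emph{free} indices;
\item an irreducible variety $Y\subset\C^s$ and an arbitrary map $\sigma:X\to Y\cap\R^s$;
\item for each $l\notin I$, a polynomial map $p_l:\C^s\to\C^n$ with real coefficients and degree at most $\delta$.
\end{enumerate}
We require that $x=z_0(x)+\Span(z_1(x),\ldots,z_k(x))$ for every $x\in X$, where $z_l(x)=y_l(x)$ for $l\in I$ and $z_l(x)=p_l(\sigma(x))$ for $l\notin I$.
\end{definition}

Fix such data. Put $I'=I\setminus\{0\}$, $r=|I|$, $r'=|I'|$, and
\[
 D=(n+1)^{2q-1},\qquad T=2q\delta,\qquad \ell=2q-r.
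\]
Let $\varepsilon_l$, $l\in I$, be the standard basis of $\C^I$. Define
\begin{equation}\label{eq:Pi}
 \Pi(x)=\bigwedge_{l\in I'}\bigl(\varepsilon_l+y_l(x)\bigr)\otimes\bigwedge_{l\in I}\bigl(\varepsilon_l+y_l(x)\bigr).
\end{equation}
This is a nonzero element of
\[
 \cE={\textstyle\bigwedge^{r'}}(\C^{I'}\oplus\C^n)\otimes{\textstyle\bigwedge^{r}}(\C^I\oplus\C^n),
 \qquad\dim\cE=\binom{n+r'}{r'}\binom{n+r}{r}\leqslant D.
\]
Sorted by their $\varepsilon$-factors, the components of $\Pi(x)$ are the tensors $\pm y_A(x)\otimes y_B(x)$ with $A\subset I'$ and $B\subset I$.

A linear form $H$ on $\C^I\oplus\C^n$ \emph{annihilates} $\Xi\in\cE$ if
\[
 (\iota_H\otimes1)\Xi=0\quad\text{and}\quad(1\otimes\iota_H)\Xi=0.
\]
We say that $\Xi$ is \emph{attained at} $\sigma_0\in\C^s$ if there are complex weights $(\lambda_x)_{x\in X}$ such that
\begin{equation}\label{eq:attained}
 \sum_{x\in X}\lambda_x\,p(\sigma(x))\,\Pi(x)=p(\sigma_0)\,\Xi
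 \qquad\text{for all polynomials $p$ of degree at most }T.
\end{equation}

\begin{lemma}[Vanishing lemma]\label{lem:vanishing}
Suppose that the members of $X$ are not all parallel. Then there are a point $\sigma_0\in Y$ and linear forms $H_1^0,\ldots,H_\ell^0$ such that the only tensor attained at $\sigma_0$ and annihilated by all the $H_i^0$ is zero.
\end{lemma}

\begin{proof}
\emph{Step 1: the point and the kernel.}
Put $C=\{1,\ldots,k\}\setminus I$ and $E(\sigma)=\Span\{p_l(\sigma)\mid l\in C\}$. Let $2|C|-j$ be the maximum of $\dim(E(\sigma)+E(\sigma'))$ on $Y\times\overline Y$. Since $|C|+r'=k$,
\begin{equation}\label{eq:rankbound}
 \dim(U_x+U_{x'})\leqslant2k-j\qquad(x,x'\in X).
\end{equation}
Not all members are parallel, so $j<k$. The vectors $p_l$, $l\in C$, are independent at the points $\sigma(x)$, and hence at a generic point of $Y$. By Lemma~\ref{lem:dense}, we can choose $\sigma_0\in Y$ at which they are independent and the above maximum is attained by $(\sigma_0,\bar\sigma_0)$. There is then a set $J\subset C$ with $|J|=j$ such that
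\[
 \eta(\sigma,\sigma')=\bigwedge_{l\in C}p_l(\sigma)\wedge\bigwedge_{l\in C\setminus J}p_l(\sigma')
\]
takes at $(\sigma_0,\bar\sigma_0)$ a value $\eta_0$ that is a volume element of $E(\sigma_0)+\overline{E(\sigma_0)}$.

For $x,x'\in X$ we abbreviate
\[
 f=y_{I'}(x),\quad g=y_I(x),\quad f'=y_{I'}(x'),\quad g'=y_I(x'),\quad\eta=\eta(\sigma(x),\sigma(x')).
\]
The multivector $\eta\wedge f\wedge f'$ has degree $2k-j$. By \eqref{eq:rankbound}, it is zero or a volume element of $U_x+U_{x'}$. It is zero when $x=x'$, because $j<k$. Therefore \eqref{eq:K} gives
\begin{equation}\label{eq:Fzero}
 F(x,x'):=K\bigl(z_0(x)-z_0(x'),\ \eta\wedge f\wedge f'\bigr)=0\qquad(x,x'\in X).
\end{equation}

\emph{Step 2: the linear forms.}
Take the $r$ coordinate functions of $\C^I$, extended by zero on $\C^n$. Take also the $2(q-r)$ forms that vanish on $\C^I$ and are given on $\C^n$ by the dot product with $p_l(\sigma_0)$ or with $\overline{p_l(\sigma_0)}$, for $l\notin I$. This makes $\ell$ forms. Let $W\subset\C^n$ be the span of these $2(q-r)$ vectors. It is conjugation-invariant, so $\C^n=W\oplus W^\perp$.

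Let $\Xi$ satisfy \eqref{eq:attained} and be annihilated by these forms. The first group forces $\Xi$ to have no component with an $\varepsilon$-factor. The second then gives
\[
 \Xi\in{\textstyle\bigwedge^{r'}}W^\perp\otimes{\textstyle\bigwedge^{r}}W^\perp.
\]
Thus, for $\deg p\leqslant T$,
\begin{equation}\label{eq:moments}
 \sum_x\lambda_x\,p(\sigma(x))\,y_A(x)\otimes y_B(x)=
 \begin{cases}p(\sigma_0)\,\Xi,&(A,B)=(I',I),\\0,&\text{otherwise}.\end{cases}
\end{equation}
Since $\sigma(x)$ and $y_l(x)$ are real, the same holds with $\bar\lambda_x,\bar\sigma_0,\overline\Xi$ in place of $\lambda_x,\sigma_0,\Xi$.

\emph{Step 3: summing the kernel.}
Define a bilinear form on $\bigwedge^{r'}\C^n\otimes\bigwedge^r\C^n$ by
\[
 \B(\alpha\otimes\beta,\alpha'\otimes\beta')=\ip{\alpha\wedge\beta'}{\beta\wedge\alpha'}.
\]
We claim that
\begin{equation}\label{eq:sumF}
 \sum_{x,x'}\lambda_x\bar\lambda_{x'}F(x,x')=\gamma\,\B(\Xi,\overline\Xi)\qquad\text{with }\gamma\ne0.
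\end{equation}
The polynomial factors in $F$ have degree at most $2q\delta=T$ in each of $\sigma(x)$ and $\sigma(x')$, so \eqref{eq:moments} applies to them. We also use the identity
\begin{equation}\label{eq:split}
 \ip{\zeta\wedge\alpha}{\zeta\wedge\beta}=\ip\zeta\zeta\ip\alpha\beta,
\end{equation}
valid for homogeneous $\zeta\in\bigwedge W$ and $\alpha,\beta\in\bigwedge W^\perp$.

Suppose first that $0\notin I$. Then $g=f$, and $F$ is bilinear in $f\otimes g$ and $f'\otimes g'$, with coefficients polynomial in $\sigma(x)$ and $\sigma(x')$. Summation replaces these two tensors by $\Xi$ and $\overline\Xi$, and the parameters by $\sigma_0$ and $\bar\sigma_0$. By \eqref{eq:split}, we obtain \eqref{eq:sumF} with
\[
 \gamma=K\bigl(p_0(\sigma_0)-\overline{p_0(\sigma_0)},\ \eta_0\bigr).
\]
This is nonzero by Lemma~\ref{lem:conjugate}.

Suppose next that $0\in I$. Then $g=y_0(x)\wedge f$, and
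\[
 \bigl(y_0(x)-y_0(x')\bigr)\wedge\eta\wedge f\wedge f'=\pm\,\eta\wedge g\wedge f'\pm\eta\wedge f\wedge g',
\]
with signs depending only on the degrees. Apart from the cross term $\pm2\ip{\eta\wedge f\wedge g'}{\eta\wedge g\wedge f'}$, every term of $F$ is linear in $f\otimes f$ or in $f'\otimes f'$. Such terms sum to zero by \eqref{eq:moments} with $A=B=I'\ne I$. The cross term gives \eqref{eq:sumF} with $\gamma=\pm2\ip{\eta_0}{\eta_0}\ne0$.

\emph{Step 4: positivity.}
By \eqref{eq:moments} with $p=1$,
\[
 \B(\Xi,\overline\Xi)=\sum_{x,x'}\lambda_x\bar\lambda_{x'}\ip{f\wedge g'}{g\wedge f'}.
\]
The last inner product is the determinant of the block matrix
\[
 \begin{pmatrix}
 \bigl(y_l(x)\cdot y_{l'}(x)\bigr)_{I'\times I}&\bigl(y_l(x)\cdot y_{l'}(x')\bigr)_{I'\times I'}\\[2pt]
 \bigl(y_l(x')\cdot y_{l'}(x)\bigr)_{I\times I}&\bigl(y_l(x')\cdot y_{l'}(x')\bigr)_{I\times I'}
 \end{pmatrix}.
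\]
Its diagonal blocks are constant by \eqref{eq:gram}. Laplace expansion therefore writes the determinant as a linear combination, with constant coefficients, of products of minors of the two other blocks. These products are
\[
 \ip{y_A(x)}{y_{A'}(x')}\,\ip{y_B(x)}{y_{B'}(x')}\qquad(A,A'\subset I',\ B,B'\subset I).
\]
By \eqref{eq:moments}, only the term with $A=A'=I'$ and $B=B'=I$ survives the summation, and its coefficient is $\pm1$. Hence $\B(\Xi,\overline\Xi)=\pm\ip\Xi{\overline\Xi}$. Together with \eqref{eq:Fzero} and \eqref{eq:sumF}, this gives $\Xi=0$.
\end{proof}

\section{Elimination and proof of the polynomial bound}\label{sec:elimination}

We keep the notation of Section~\ref{sec:vanishing}. Write an $\ell$-tuple of linear forms as $(v,w)$, where
\[
 H_i(z)=v_i\cdot z\quad(z\in\C^n),\qquad H_i(\varepsilon_l)=-w_{il}\quad(l\in I).
\]
For $x\in X$, let $w(x,v)$ be the array with entries $v_i\cdot y_l(x)$. It has $\ell r=(2q-r)r\leqslant q^2$ entries.

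\begin{lemma}[A polynomial relation]\label{lem:relation}
Suppose that the members of $X$ are not all parallel. There is a real polynomial $\Delta(\sigma;v,w)$, of total degree at most $DT$ and of degree at most $D$ in $(v,w)$, that does not vanish identically for $\sigma\in Y$ and satisfies
\begin{equation}\label{eq:relation}
 \Delta\bigl(\sigma(x);v,w(x,v)\bigr)=0\qquad\text{for all $x\in X$ and all }v.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the space of polynomial maps $R:\C^s\to\cE^*$ of degree at most $T$ with $R(\sigma(x))(\Pi(x))=0$ for all $x\in X$. It has a basis with real coefficients. By linear duality, $\Xi$ is attained at $\sigma_0$ if and only if $R(\sigma_0)(\Xi)=0$ for all $R\in\mathcal R$. Indeed, both conditions say that, on polynomial maps of degree at most $T$, the functional $R\mapsto R(\sigma_0)(\Xi)$ is a linear combination of the functionals $R\mapsto R(\sigma(x))(\Pi(x))$.

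Consider the following linear system in the unknown $\Xi\in\cE$, with $R$ running through a real basis of $\mathcal R$ and $1\leqslant i\leqslant\ell$:
\[
 R(\sigma)(\Xi)=0,\qquad(\iota_{H_i}\otimes1)\Xi=0,\qquad(1\otimes\iota_{H_i})\Xi=0.
\]
Each coefficient is either a polynomial in $\sigma$ of degree at most $T$ or a linear function of $(v,w)$. By Lemma~\ref{lem:vanishing}, the system has only the zero solution at $(\sigma_0;H^0)$. Let $\Delta$ be a minor of order $\dim\cE$ that is nonzero there. At $(\sigma(x);v,w(x,v))$, every $H_i$ vanishes on all the vectors $\varepsilon_l+y_l(x)$. So $\Pi(x)$ is a nonzero solution, and \eqref{eq:relation} follows.
\end{proof}

The identity \eqref{eq:relation} holds for every $v$, so it can be differentiated in $v$. This expresses a combination of the free vectors through scalars.

\begin{proposition}[Elimination of a free index]\label{prop:elimination}
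Suppose that the members of $X$ are not all parallel. Then $X=X_0\cup X_1\cup\cdots\cup X_t$, where $t\leqslant2q^2D$, with $t=0$ if $r=0$, and:
\begin{enumerate}
\item $\sigma(X_0)$ lies in the zero set of a polynomial of degree at most $DT$ that does not vanish identically on $Y$;
\item each of $X_1,\ldots,X_t$ has a partial parametrization of degree $DT$ over $Y\times\C^{q^2+1}$ with $r-1$ free indices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_0$ be the set of $x$ for which $\Delta(\sigma(x);\cdot,\cdot)$ is the zero polynomial. Some coefficient of $\Delta$, viewed as a polynomial in $(v,w)$, is not identically zero on $Y$. This proves (i). If $r=0$, there are no variables $w$, and \eqref{eq:relation} gives $X_0=X$.

For $x\notin X_0$, introduce an array $\theta$ of the same shape as $w$ and expand in a scalar $\tau$:
\[
 \Delta\bigl(\sigma(x);v,w(x,v)+\tau\theta\bigr)=\tau^{\mu(x)}G_x(v,\theta)+O(\tau^{\mu(x)+1}),\qquad G_x\not\equiv0.
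\]
Here $1\leqslant\mu(x)\leqslant D$. Since $X$ is finite, we can fix a real pair $(v^*,\theta^*)$ at which no $G_x$ vanishes. Let $\partial$ be the derivative in the variables $w$ in the direction $\theta^*$, and put $\Psi_\mu=\partial^{\mu-1}\Delta$. For $\mu=\mu(x)$ we have
\[
 \Psi_\mu\bigl(\sigma(x);v,w(x,v)\bigr)=0\ \text{ for all }v,\qquad
 \partial\Psi_\mu\bigl(\sigma(x);v^*,w(x,v^*)\bigr)\ne0.
\]
Take the gradient of the first identity with respect to $v_i$, at $v=v^*$. The result is
\begin{equation}\label{eq:gradient}
 \sum_{l\in I}\kappa_l\,y_l(x)=e,\qquad
 \kappa_l=\frac{\partial\Psi_\mu}{\partial w_{il}},\quad e=-\nabla_{v_i}\Psi_\mu,
\end{equation}
with all derivatives evaluated at $(\sigma(x);v^*,w(x,v^*))$. For fixed $\mu$ and $i$, the vector $e$ is a real polynomial function of $(\sigma(x),w(x,v^*))$ of degree less than $DT$. By the nonvanishing of $\partial\Psi_\mu$, we can choose $i$ so that some $\kappa_l$ is nonzero. Choose such an $l$, giving preference to $l=0$. Partition $X\setminus X_0$ according to the triple $(\mu,i,l)$. There are at most $D\cdot2q\cdot q$ classes.

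On a class with $l\ne0$, the vector $y_0$ does not occur in \eqref{eq:gradient}. Thus $e\in U_x$, and replacing $z_l(x)$ by $e$ gives another basis of $U_x$. On a class with $l=0$, the point $e/\kappa_0$ lies on $x$ and can replace $z_0(x)$. In both cases, append to $\sigma(x)$ the entries of $w(x,v^*)$ and the number $1/\kappa_l$, padding with zeros to obtain $q^2+1$ new coordinates. The replacement vector is a real polynomial of degree at most $DT$ in the enlarged parameter. Removing $l$ from $I$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $k=0$ we have $\N(0,n)=n+1$, so let $k\geqslant1$. Put $\Gamma=2qD$ and $\Lambda=\Gamma^{q+1}$. We claim that if $X$ has a partial parametrization of degree $\delta=\Gamma^{q-r}$ over $Y$ with $r$ free indices, then
\begin{equation}\label{eq:induction}
 |X|\leqslant(c+1)\,\deg Y\,(2\Lambda)^{\dim Y+r(q^2+2)}.
\end{equation}
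We use induction on $r$ and, for fixed $r$, on $\dim Y$.

The claim is clear if all members of $X$ are parallel. Otherwise apply Proposition~\ref{prop:elimination}, noting that $DT=\Gamma^{q-r+1}\leqslant\Lambda$. The set $\sigma(X_0)$ is empty if $\dim Y=0$. In general, it is covered by irreducible varieties of dimension $\dim Y-1$ whose degrees sum to at most $\Lambda\deg Y$. By induction, $|X_0|$ is at most half of the right side of \eqref{eq:induction}.

There are $t\leqslant q\Gamma\leqslant\Lambda$ further classes. The variety $Y\times\C^{q^2+1}$ has the same degree as $Y$, so by induction each class has at most
\[
 (c+1)\,\deg Y\,(2\Lambda)^{\dim Y+r(q^2+2)-1}
\]
members. Together they contribute at most the other half. This proves the claim.

The whole family $\cL$ has a partial parametrization of degree $1$ in which all $q$ indices are free and $Y$ is a point. Hence $|\cL|\leqslant(c+1)(2\Lambda)^{q(q^2+2)}$. Since $2q\leqslant2n\leqslant(n+1)^2/2$, we have $2\Lambda\leqslant(n+1)^{(2q+1)(q+1)}$. Finally, $c+1\leqslant n+1$, and for $q\geqslant2$,
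\[
 1+q(q^2+2)(2q+1)(q+1)\leqslant1+\tfrac{45}8q^5\leqslant6q^5.\qedhere
\]
\end{proof}

\section{Superlinear constructions}\label{sec:lower}

The transverse product of \cite{Li2}, which extends a construction in \cite{DKL}, uses rotated copies of a family that meet each other. There the intersections are guaranteed by requiring the planes to have at least half the ambient dimension. We obtain them in large codimension from the following family.

\begin{lemma}\label{lem:ribbon}
For every $r\geqslant1$, there are $r$ equidistant lines in $\R^{r+1}$ that all meet one fixed line.
\end{lemma}
\begin{proof}
Write $\R^{r+1}=\R e_0\oplus\R^r$ and put $s_i=2i$ for $1\leqslant i\leqslant r$. The $i$th line passes through $s_ie_0$ with direction $\epsilon s_ie_0+w_i$, where the unit vectors $w_i\in\R^r$ are to be chosen. Write $w_i\cdot w_j=1-t_{ij}$ and $a_{ij}=(s_i-s_j)^2$. When $w_i$ and $w_j$ are independent, the Gram determinant formula gives the squared distance
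\[
 \frac{a_{ij}(2t_{ij}-t_{ij}^2)}{2t_{ij}-t_{ij}^2+\epsilon^2(a_{ij}+2t_{ij}s_is_j)}.
\]
It equals one if $(a_{ij}-1)(2t_{ij}-t_{ij}^2)=\epsilon^2(a_{ij}+2t_{ij}s_is_j)$. For small $\epsilon>0$, the implicit function theorem gives a solution
\[
 t_{ij}=\frac{\epsilon^2}2\Bigl(1+\frac1{a_{ij}-1}\Bigr)+O(\epsilon^4)\qquad(i\ne j).
\]

It remains to realize these inner products. Let $M$ have zero diagonal and off-diagonal entries $1/(a_{ij}-1)$. Its row sums are less than $2\sum_{\nu\geqslant1}(4\nu^2-1)^{-1}=1$, so $I_r-M$ is positive definite. With $J_r$ the all-ones matrix, the required Gram matrix is
\[
 \Bigl(1-\frac{\epsilon^2}2\Bigr)J_r+\frac{\epsilon^2}2(I_r-M)+O(\epsilon^4).
\]
This is positive definite for small $\epsilon$, so the vectors $w_i$ exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lfloor(c+1)/(j+1)\rfloor$; we may assume $r\geqslant1$. Add a new common direction $e'$ to the lines of Lemma~\ref{lem:ribbon}. This gives equidistant $2$-planes $B_1,\ldots,B_r$ in $\R^{r+2}$. Each contains a line of $\Span(e_0,e')$ parallel to $e'$.

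Consider the rotations of $\Span(e_0,e')$ that fix its orthogonal complement. If $g$ and $g'$ have different angles in $[0,\pi)$, then every $gB_i$ meets every $g'B_{i'}$, because they contain nonparallel lines of one plane. Assign such rotations $g_\alpha$, with distinct angles, to the words $\alpha$ of length at most $j$ in the letters $1,\ldots,r$. Let $P_1,\ldots,P_r$ be the vertices of a regular simplex of side one in $\R^{r-1}$, and put
\[
 L_{i_0\ldots i_j}=\{P_{i_0}\}\times g_{i_0}B_{i_1}\times g_{i_0i_1}B_{i_2}\times\cdots\times g_{i_0\ldots i_{j-1}}B_{i_j}.
\]
Take two different words and the first position at which they differ. The earlier factors coincide, the factors in this position are at distance one, and the later factors intersect. So we have $r^{j+1}$ equidistant planes, of dimension $2j\leqslant k$ and codimension $(j+1)r-1\leqslant c$. Monotonicity completes the proof.
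\end{proof}

\section{The counterexample in fixed codimension}\label{sec:counter}

The idea is to add to a product configuration one plane of larger codimension. We first record how families of mixed codimension can be used. Put $b_0=1$.

\begin{lemma}\label{lem:graft}
If $L_1,\ldots,L_t$ are affine subspaces at pairwise distance one, of codimensions $c_i\leqslant c$, then $b_c\geqslant\sum_ib_{c-c_i}$.
\end{lemma}
\begin{proof}
For each $i$, take an extremal family of codimension $c-c_i$ in a separate Euclidean space $F_i$. For each member $B$ of that family, form $L_i\times B\times\prod_{i'\ne i}F_{i'}$. These planes have codimension $c$ and are pairwise at distance one.
\end{proof}

Applied to the seven lines of \cite{BLR}, the lemma recovers Li's bound $b_{2t}\geqslant7^t$. Theorem~\ref{thm:counter} now follows from the next proposition, since for odd $c\geqslant63$ it gives
\[
 b_c\geqslant98\,b_{c-5}+b_{c-63}\geqslant2\cdot7^{(c-1)/2}+7^{(c-63)/2}.
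\]

\begin{proposition}
There are $99$ affine subspaces at pairwise distance one, of which $98$ have codimension $5$ and one has codimension $63$.
\end{proposition}
\begin{proof}
Describe an affine subspace by its normal space $V$ and the linear function $\alpha:V\to\R$ obtained by taking the dot product with any of its points. The distance between $(V,\alpha)$ and $(V',\alpha')$ is the norm of $\alpha-\alpha'$ on $V\cap V'$. Let $(N_j,\alpha_j)$, $1\leqslant j\leqslant7$, describe seven equidistant lines in $\R^3$.

We work in the orthogonal sum of eight copies $E_0,\ldots,E_7$ of $\R^3$ and $49$ lines spanned by unit vectors $n_{ij}$, $1\leqslant i,j\leqslant7$. A superscript $(i)$ denotes the copy in $E_i$. Let $L_{ij}^\pm$ have normal space
\[
 V_{ij}=N_i^{(0)}\oplus N_j^{(i)}\oplus\R n_{ij}
\]
and linear function $\alpha_i\oplus\alpha_j\oplus(\pm\frac12)$. These $98$ subspaces are pairwise at distance one. The distance comes from $E_0$ when the first indices differ, from $E_i$ when the first indices agree and the second differ, and from $n_{ij}$ when only the signs differ.

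Choose independent $e,f\in\R^3$ with $f$ in no $N_j$. Then $N_j\cap\Span(e,f)$ is spanned by a vector $\nu_j=e+s_jf$. Let $\xi_i,\zeta_i$ be an orthonormal basis of $N_i^{(0)}$. For positive numbers $\epsilon$ and $\tau_{ij}$, let $V$ be spanned by the $63$ independent vectors
\[
 f^{(i)},\qquad\xi_i+\epsilon e^{(i)},\qquad\zeta_i+\tau_{ij}n_{ij}.
\]
Define $\alpha$ on these vectors to be $0$, $\alpha_i(\xi_i)+\sqrt{7/8}$, and $\alpha_i(\zeta_i)$, respectively.

A vector of $V\cap V_{ij}$ has no component in $E_{i'}$ for $i'\notin\{0,i\}$, and none along $n_{i'j'}$ for $(i',j')\ne(i,j)$. Its component in $E_i$ lies in $N_j^{(i)}$. It follows that $V\cap V_{ij}$ has the orthogonal basis
\[
 \xi_i+\epsilon\nu_j^{(i)},\qquad\zeta_i+\tau_{ij}n_{ij}.
\]
For both signs, the squared distance from $(V,\alpha)$ to $L_{ij}^\pm$ is therefore
\[
 \frac{\bigl(\sqrt{7/8}-\epsilon\alpha_j(\nu_j)\bigr)^2}{1+\epsilon^2\norm{\nu_j}^2}+\frac{\tau_{ij}^2}{4(1+\tau_{ij}^2)}.
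\]
For small $\epsilon$, the first term lies in $(\frac34,1)$ for all $j$. The second term takes every value in $(0,\frac14)$. So each $\tau_{ij}$ can be chosen to make the sum equal to one.
\end{proof}

\section{Scope of the method and further questions}\label{sec:scope}

\subsection{Relation to earlier arguments}
Solymosi and Zahl \cite{SZ} enlarge a configuration to a real algebraic set on which the contact equation persists, and count its components. Li \cite{Li1,Li2} adapts the contact polynomial to the rank of the sum of the directions and descends through the ranks. Our polynomials $F$ and $F_J$ are variants of his. Lemma~\ref{lem:conjugate} replaces the real continuity argument of those papers. It allows us to work with complex irreducible varieties and to treat all ranks in one B\'ezout descent.

The summation in Lemma~\ref{lem:vanishing} exploits total isotropy of the lifted configuration, a point of view introduced for this problem by H\"ofer \cite{Hoefer}. The differentiation in Proposition~\ref{prop:elimination} is the classical one behind the linearity of contact loci in projective duality \cite[Chapter~1]{GKZ}. Passing to a derivative where the gradient vanishes is a standard device of the polynomial method; compare \cite{GK}. The only geometric result imported into our proofs is the existence of seven lines \cite{BLR}, used in Section~\ref{sec:counter}.

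\subsection{Remaining gaps}
We have not determined the exponents. For fixed $k$, the degree of growth of $\N(k,n)$ lies between $\lfloor k/2\rfloor+1$ and $6(k+1)^5$, and we made no effort to optimize the constant. It is natural to ask whether the degree is $O(k)$, and whether $\N(1,n)=O(n)$. In fixed codimension, $\log b_c$ lies between $\Omega(c)$ and $O(c^2\log c)$. Theorem~\ref{thm:counter} does not improve the exponential rate $\sqrt7$ of the lower bound. It also leaves open the value of $b_3$, the case of even $c\geqslant4$, and the stabilization threshold proposed in \cite[Conjecture~15.1]{Li2}.

\end{document}
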